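\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{unnumberedlemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\so}{so}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\numberwithin{equation}{section}

\title{Missing sequential orders of compact spaces under PFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Proper Forcing Axiom implies that no compact Hausdorff space has
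sequential order $\alpha+2$ with $\alpha$ infinite. Consequently, the
Continuum Hypothesis cannot be replaced by Martin's Axiom in Ba\v skirov's
theorem that every ordinal up to $\omega_1$ is the sequential order of a
compact Hausdorff space.
\end{abstract}

\maketitle

\section{Introduction}

The sequential order of a space counts how many times one has to add
limits of convergent sequences in order to obtain the closure of an
arbitrary set. It was defined by Arhangel'ski\u\i{} and Franklin in 1968
\cite{AF}. The spaces of order at most one are the Fr\'echet--Urysohn
spaces, and the order of a sequential space is never larger than $\omega_1$.

Every ordinal up to $\omega_1$ is the order of some Hausdorff space.
Whether the same is true of compact Hausdorff spaces is a question going
back to \cite{AF}. In ZFC, the one-point compactification of the
Isbell--Mr\'owka space of a maximal almost disjoint family has order two
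\cite{Franklin}. Larger orders have been obtained from additional axioms.
\begin{enumerate}[label=(\roman*)]
\item\label{item:CH} Under CH, every ordinal up to $\omega_1$ is the order
of a compact Hausdorff space. This is due to Ba\v skirov \cite{Bashkirov};
see also \cite{Kannan} and \cite{Baldovino}.
\item A parametrized diamond principle gives a compact Hausdorff space of
order $\omega_1$ \cite{GHH}.
\item\label{item:MA} Martin's Axiom (MA) gives a compact Hausdorff space
of order at least four \cite{DowMA}.
\end{enumerate}
The distance between \ref{item:CH} and \ref{item:MA} leaves the following
form of the question.

\begin{problem}\label{prob:main}
Does MA, or at least the Proper Forcing Axiom (PFA), imply that every
ordinal up to $\omega_1$ is the sequential order of a compact Hausdorff
space?
\end{problem}

How much of Ba\v skirov's theorem survives under these axioms is the
subject of \cite{DowMA}, \cite{DowPFA} and \cite{DT}. The case of PFA is of
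particular interest because Balogh \cite{Balogh} proved that it makes every
compact Hausdorff space of countable tightness sequential. The closest
earlier results are two theorems on scattered spaces.

\begin{proposition}\label{prop:known}
Assume PFA.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Dow \cite{DowPFA})} Sequential order and scattering height
cannot coincide throughout a compact scattered space of height greater
than $\omega$.
\item \textup{(Dow--Tokg\"oz \cite{DT})} The order of a compact scattered
sequential space of height at most $\omega_1$ does not exceed $\omega$.
\end{enumerate}
\end{proposition}

In these statements a point may have order $\omega$. We use the indexing
in which no point is added at a limit stage, so that this value becomes
$\omega+1$.

Proposition~\ref{prop:known} does not exclude any ordinal from being the
order of a compact space. We show that uncountably many ordinals are
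excluded, the first being $\omega+2$. The proof uses only Todor\v cevi\'c's
Open Coloring Axiom (OCA) and $\mathfrak p=\mathfrak c>\aleph_1$. These
follow from PFA, and their conjunction with MA is consistent relative to
ZFC alone \cite{Todorcevic}.

\begin{theorem}\label{thm:main}
Assume OCA and $\mathfrak p=\mathfrak c>\aleph_1$, and let $\alpha$ be an
infinite ordinal. Then no compact Hausdorff sequential space, and no point
of such a space, has sequential order $\alpha+2$.
\end{theorem}

Thus Problem~\ref{prob:main} has a negative answer, and the conclusion of
Ba\v skirov's theorem is independent of $\mathrm{ZFC}+\mathrm{MA}$.
The theorem also gives upper bounds for spaces that need not be scattered.
The first of them contains Proposition~\ref{prop:known}.

\begin{corollary}\label{cor:bounds}
Assume OCA and $\mathfrak p=\mathfrak c>\aleph_1$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:gdelta} If every nonempty subspace of a compact Hausdorff
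sequential space $K$ has a relative $G_\delta$-point, then $K$ has order at
most $\omega+1$.
\item\label{item:limits} For infinite $\alpha$, the class of compact
Hausdorff sequential spaces of order at most $\alpha+1$ is closed under
limits of inverse sequences.
\end{enumerate}
\end{corollary}

The use of Luzin gaps to restrict sequential order is due to Dow
\cite{DowPFA}. Here they serve to build a free sequence of length
$\omega_1$, which requires no scatteredness. The theorem says nothing
about limit ordinals or their immediate successors. In particular, we do
not decide whether PFA allows a compact space of order $\omega_1$.

\section{Preliminaries}

All spaces are Hausdorff. For a subset $S$ of a space $K$, let
$S^{(0)}=S$, let $S^{(\beta+1)}$ be the set of limits of convergent
sequences from $S^{(\beta)}$, and take unions at limit ordinals.
Induction on $\gamma$ gives
\begin{equation}\label{eq:sum}
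 \bigl(S^{(\beta)}\bigr)^{(\gamma)}=S^{(\beta+\gamma)}.
\end{equation}
The space is \emph{sequential} if $\overline S=S^{(\omega_1)}$ for all $S$.
In that case the \emph{sequential order} $\so(w,K)$ of a point $w$ is the
least $\beta$ such that $w\in S^{(\beta)}$ whenever $w\in\overline S$, and
$\so(K)=\sup_{w\in K}\so(w,K)$. If $\so(K)$ is a successor ordinal, this
supremum is attained.

We shall use a few standard facts. Sequential spaces have countable
tightness, and their closed subspaces are sequential. Compact sequential
spaces are sequentially compact. Separable sequential spaces have
cardinality at most $\mathfrak c$.

Inclusion modulo a finite set is denoted by $\subseteq^*$. A
\emph{pseudo-intersection} of a family of subsets of $\omega$ is an infinite
set almost included in each of its members. The cardinal $\mathfrak p$ is
the least size of a family which has infinite finite intersections but no
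pseudo-intersection. Any set of fewer than $\mathfrak p$ functions in
$\omega^\omega$ is eventually dominated by a single function; see
\cite{Blass}. We regard the points of $\omega^*=\beta\omega\setminus\omega$
as free ultrafilters.

OCA is the following statement. If $X$ is a separable metrizable space and
$H\subseteq[X]^2$ is open, then either $[Y]^2\subseteq H$ for some
uncountable $Y\subseteq X$, or $X$ is a countable union of sets $T$ with
$[T]^2\cap H=\varnothing$.

It will be convenient to take all limits along one ultrafilter.

\begin{lemma}\label{lem:ultrafilter}
Assume $\mathfrak p=\mathfrak c$, and let $K$ be a nonempty sequentially
compact space with $|K|\leq\mathfrak c$. There is a free ultrafilter $\U$
on $\omega$ such that every sequence in $K$ has a convergent subsequence
indexed by a member of $\U$.
\end{lemma}

\begin{proof}
List $K^\omega\times\mathcal P(\omega)$ as
$((s_\xi,Y_\xi))_{\xi<\mathfrak c}$. Using $\mathfrak p=\mathfrak c$, choose
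a $\subseteq^*$-decreasing sequence $(X_\xi)_{\xi<\mathfrak c}$ of infinite
sets such that $s_\xi\restriction X_\xi$ converges and $X_\xi$ is included
in $Y_\xi$ or disjoint from it. These sets and the cofinite sets generate
$\U$.
\end{proof}

The Fubini product $\U\otimes\U$ consists of the sets $R\subseteq\omega^2$
for which $\{n:R_n\in\U\}\in\U$, where $R_n=\{m:(n,m)\in R\}$. Longer
products are defined by iteration. We say that $h\in\omega^\omega$
\emph{runs through} $\mathcal R\subseteq\U\otimes\U$ if
\[
 \{n:(n,h(n))\in R\}\in\U\quad\text{for every }R\in\mathcal R.
\]

\begin{lemma}\label{lem:run}
Assume $\mathfrak p>\aleph_1$, and let $\U$ be a free ultrafilter on
$\omega$. If $\mathcal R\subseteq\U\otimes\U$ and
$|\mathcal R|\leq\aleph_1$, then some $h$ runs through $\mathcal R$.
\end{lemma}

\begin{proof}
Let $X$ be a pseudo-intersection of
$\{R_n:R\in\mathcal R,\ n\in\omega\}\cap\U$. For $R\in\mathcal R$, choose
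$g_R\in\omega^\omega$ with $X\setminus g_R(n)\subseteq R_n$ whenever
$R_n\in\U$. Take any $h\colon\omega\to X$ which eventually dominates all
the $g_R$.
\end{proof}

The contradiction in the main proof will come from the following form of
the classical fact that compact spaces of countable tightness have no
uncountable free sequences; compare \cite{TodorcevicFree}.

\begin{lemma}\label{lem:free}
Let $K$ be compact. For $\xi<\omega_1$, let $U_\xi,V_\xi\subseteq K$ have
disjoint closures. Suppose that
\[
 \bigcap_{\eta\in F'}V_\eta\cap\bigcap_{\eta\in F}U_\eta\neq\varnothing
\]
whenever $\gamma<\omega_1$ and the sets $F'\subseteq\gamma$ and
$F\subseteq\omega_1\setminus\gamma$ are finite. Then $K$ has uncountable
tightness.
\end{lemma}

\begin{proof}
By compactness, there are points
$x_\gamma\in\bigcap_{\eta<\gamma}\overline{V_\eta}\cap
\bigcap_{\eta\geq\gamma}\overline{U_\eta}$ for $\gamma<\omega_1$, and a point
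$x\in\bigcap_{\eta<\omega_1}\overline{\{x_\gamma:\gamma>\eta\}}$. For each
$\eta$ we have $x\in\overline{V_\eta}$ and
$\{x_\gamma:\gamma\leq\eta\}\subseteq\overline{U_\eta}$. So $x$ is not in
the closure of any countable subset of $\{x_\gamma:\gamma<\omega_1\}$.
\end{proof}

\section{The construction}\label{sec:construction}

From now on, assume OCA and $\mathfrak p=\mathfrak c>\aleph_1$. We first
fix notation for a putative counterexample to Theorem~\ref{thm:main}.
It will be used in the proof of the theorem and throughout
Section~\ref{sec:extension}.

Suppose that $K$ is compact and sequential, $\alpha$ is infinite, and
$\so(w,K)=\alpha+2$. Choose $A\subseteq K$ with
$w\in\overline A\setminus A^{(\alpha+1)}$. By countable tightness we may take
$A$ countable, and we may then replace $K$ by $\overline A$. We retain
\begin{equation}\label{eq:hypothesis}
 w\notin A^{(\alpha+1)},\qquad
 w\in S^{(\alpha+2)}\ \text{ whenever }S\subseteq K\text{ and }w\in\overline S.
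\end{equation}

Fix $\U$ as in Lemma~\ref{lem:ultrafilter}. In any compact space, write
$L_nx_n$ for the $\U$-limit of a sequence $(x_n)$, which need only be
defined for all large $n$. These limits commute with continuous maps. By
the choice of $\U$,
\begin{equation}\label{eq:limit}
 L_nx_n\in S^{(1)}\quad\text{whenever all }x_n\text{ lie in }S\subseteq K.
\end{equation}

Take a map of $\omega$ onto $A$ with infinite fibers, and extend it to a
continuous map $\pi\colon\beta\omega\to K$. For $O\subseteq K$ and
$B\subseteq\omega^*$, put
\[
 O^\flat=\{n\in\omega:\pi(n)\in O\},\qquad \widehat B=\overline{\pi[B]}.
\]
If $O$ is open and $\pi(z)\in O$, then $O^\flat\in z$.

\begin{definition}
A \emph{layer} is a countable set $B\subseteq\omega^*$ such that
$w\in\widehat B$ and $\pi[B]\subseteq A^{(r)}$ for some $r<\omega$.
A \emph{chain} is a sequence $(B_k)_{k\in\omega}$ of layers such that
$\widehat B_{k+1}\subseteq\widehat B_k$ for all $k$.
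\end{definition}

\begin{definition}
Let $\N$ be a subalgebra of $\mathcal P(\omega)$. A set $P\subseteq\omega$
is \emph{$\N$-dense over} a layer $B$ if $P\cap E$ is infinite whenever
$z\in B$ and $E\in\N\cap z$.
\end{definition}

The set $\omega$ is $\N$-dense over every layer. In a chain, the finite
bound $r$ may grow with $k$. This is what lets the recursion below pass
through limit stages.

\begin{unnumberedtheorem}
If $\alpha$ is infinite, then no compact sequential space, and no point of
such a space, has sequential order $\alpha+2$.
\end{unnumberedtheorem}

\begin{proof}
It suffices to treat points. Suppose that there is a counterexample, and
adopt the notation above. The successor steps of the construction rest on
the next lemma, whose proof occupies Section~\ref{sec:extension}.

\begin{lemma}\label{lem:extension}
For every chain $(B_k)_{k\in\omega}$ there are a chain
$(B'_k)_{k\in\omega}$, with $\widehat{B'_k}\subseteq\widehat B_k$ for all
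$k$, and a countable $\E\subseteq\mathcal P(\omega)$ with the following
property. Let $\mathcal T$ be a countable set of triples $(P,\N,k)$, in each
of which $\N\supseteq\E$ is a subalgebra of $\mathcal P(\omega)$ of size at
most $\aleph_1$ and $P$ is $\N$-dense over $B_k$. Then there is an open
$U\subseteq K$ such that $w\notin\overline U$ and $P\cap U^\flat$ is
$\N$-dense over $B'_k$ for all $(P,\N,k)\in\mathcal T$.
\end{lemma}

We perform two recursions of length $\omega_1$, one after the other.
The first produces chains $(B^\xi_k)_{k\in\omega}$, finite sets
$F^\xi_k\subseteq\xi$ and countable families $\E_\xi$, for $\xi<\omega_1$,
subject to these conditions.
\begin{enumerate}[label=(\alph*), topsep=6pt]
\item\label{item:F} The sequence $(F^\xi_k)_{k\in\omega}$ is nondecreasing
and has union $\xi$.
\item\label{item:tower} If $\eta<\xi$ and $k\in\omega$, then
$\widehat{B^\xi_l}\subseteq\widehat{B^\eta_k}$ for some $l$.
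\item\label{item:succ} The chain $(B^{\xi+1}_k)_k$ and the family $\E_\xi$
are obtained from $(B^\xi_k)_k$ by Lemma~\ref{lem:extension}, and
$F^{\xi+1}_k=F^\xi_k\cup\{\xi\}$.
\item\label{item:lim} If $\xi$ is a nonzero limit, then each pair
$(B^\xi_k,F^\xi_k)$ equals $(B^\eta_l,F^\eta_l)$ for some $\eta<\xi$ and
some $l$.
\end{enumerate}

Since $\pi\restriction\omega$ has infinite fibers, there is a countable
$B\subseteq\omega^*$ with $\pi[B]=A$. Put $B^0_k=B$ and
$F^0_k=\varnothing$. Successor steps are prescribed by \ref{item:succ}.
At a nonzero limit $\xi$, define a preorder on $\xi\times\omega$ by
\[
 (\eta,k)\preceq(\zeta,l)\quad\Longleftrightarrow\quad
 \widehat{B^\zeta_l}\subseteq\widehat{B^\eta_k}\ \text{ and }\
 F^\eta_k\subseteq F^\zeta_l.
\]
If $\eta\leq\zeta<\xi$, then $(\eta,k)\preceq(\zeta,l)$ for all large $l$,
by \ref{item:F} and \ref{item:tower}. So this countable preorder is
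directed, and it has a nondecreasing cofinal sequence
$((\eta_k,l_k))_{k\in\omega}$. Put
$(B^\xi_k,F^\xi_k)=(B^{\eta_k}_{l_k},F^{\eta_k}_{l_k})$. This is a chain,
and cofinality gives \ref{item:F} and \ref{item:tower}.

The second recursion produces open sets $U_\xi,V_\xi\subseteq K$ with
disjoint closures and with $w\in V_\xi$. Let $\N_\gamma$ be the algebra
generated by
\[
 \bigcup_{\xi<\omega_1}\E_\xi\ \cup\ \{V_\eta^\flat:\eta<\gamma\},
\]
which has size at most $\aleph_1$. For finite $F$, let
$P(F)=\bigcap_{\eta\in F}U_\eta^\flat$, with $P(\varnothing)=\omega$.
At stage $\xi$ we require that
\begin{equation}\label{eq:invariant}
 P(F^\xi_k\setminus\gamma)\text{ is $\N_\gamma$-dense over }B^\xi_k
 \qquad(\gamma\leq\xi,\ k\in\omega).
\end{equation}
This involves only the sets $U_\eta$ and $V_\eta$ with $\eta<\xi$.

Every instance of \eqref{eq:invariant} with $F^\xi_k\subseteq\gamma$ is
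trivial. This covers the case $\gamma=\xi$, and in particular the case
$\xi=0$. At a limit $\xi$, condition \ref{item:lim} shows that each instance
is either trivial or an instance from an earlier stage. Given
\eqref{eq:invariant} at $\xi$, apply the property in
Lemma~\ref{lem:extension} to the countably many triples
\[
 \bigl(P(F^\xi_k\setminus\gamma),\ \N_\gamma,\ k\bigr)
 \qquad(\gamma\leq\xi,\ k\in\omega).
\]
Call the resulting open set $U_\xi$, and let $V_\xi$ be an open neighborhood
of $w$ whose closure misses $\overline{U_\xi}$. By \ref{item:succ},
\eqref{eq:invariant} holds at $\xi+1$.

Now let $\gamma<\omega_1$, and let $F'\subseteq\gamma$ and
$F\subseteq\omega_1\setminus\gamma$ be finite. Choose $\xi\geq\gamma$ and
$k$ with $F\subseteq F^\xi_k$. The set $V=\bigcap_{\eta\in F'}V_\eta$ is an
open neighborhood of $w$, so it contains $\pi(z)$ for some $z\in B^\xi_k$.
Then $V^\flat\in\N_\gamma\cap z$. By \eqref{eq:invariant}, $V^\flat$ meets
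$P(F^\xi_k\setminus\gamma)\subseteq P(F)$, and therefore $V$ meets
$\bigcap_{\eta\in F}U_\eta$. By Lemma~\ref{lem:free}, the sequential space
$K$ has uncountable tightness, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
\ref{item:gdelta} Suppose that $M=\{x\in K:\so(x,K)>\omega+1\}$ is nonempty.
There are $x\in M$ and a closed $G_\delta$-set $G\subseteq K$ with
$G\cap M=\{x\}$. Let $x\in\overline S$. If $x$ is isolated in
$G\cap\overline S$, then it is a $G_\delta$-point of the compact space
$\overline S$. It then has a countable base there, so $x\in S^{(1)}$.
Otherwise, by sequentiality, a sequence from
$(G\cap\overline S)\setminus\{x\}$ converges to $x$. Its terms are outside
$M$, so they belong to $S^{(\omega+1)}$. In both cases
$x\in S^{(\omega+2)}$. Hence $\so(x,K)=\omega+2$, contrary to the theorem.

\ref{item:limits} Let $K$ be the limit of such an inverse sequence, with
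projections $g_n\colon K\to K_n$. It is sequentially compact, being closed
in a countable product of sequentially compact spaces. Induction on $\beta$
therefore gives $g_n[S]^{(\beta)}\subseteq g_n[S^{(\beta)}]$ for all
$S\subseteq K$. If $x\in\overline S$, we can thus choose
$x_n\in S^{(\alpha+1)}$ with $g_n(x_n)=g_n(x)$, and then $x_n\to x$. So $K$
is sequential of order at most $\alpha+2$, and the theorem rules out
equality.
\end{proof}

\section{Proof of the extension lemma}\label{sec:extension}

We return to the objects $K$, $w$, $A$, $\U$ and $\pi$ fixed at the start of
Section~\ref{sec:construction}. Three auxiliary lemmas precede the proof of
Lemma~\ref{lem:extension}.

An infinite set $a\subseteq\omega$ is \emph{convergent} if
$(\pi(n))_{n\in a}$ converges in $K$, and we then denote its limit by
$\lim a$. For $z\in\omega^*$ and $\E\subseteq\mathcal P(\omega)$, an infinite
set $a$ \emph{follows $z$ on $\E$} if $a\subseteq^*E$ for all
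$E\in\E\cap z$. Every infinite set has a convergent subset. Hence, if $\E$
is countable, some convergent set follows $z$ on $\E$.

The first lemma is the only place where OCA is used. Its proof adapts the
usual way of obtaining Luzin gaps from OCA \cite{Todorcevic}. For earlier
constructions of convergent $\omega_1$-sequences under PFA, see
\cite{DowHart}.

\begin{lemma}\label{lem:luzin}
Let $z_i\in\omega^*$ for $i\in\omega$, and let $\mathcal S$ be a family of
sequences $(a_i)_{i\in\omega}$ of convergent sets. Suppose that for every
countable $\E$ there is $(a_i)_i\in\mathcal S$ such that each $a_i$ follows
$z_i$ on $\E$. Then there is $\mathcal S'\subseteq\mathcal S$ of size at
most $\aleph_1$ such that, for every choice of open sets $O_i\ni\pi(z_i)$,
some $(a_i)_i\in\mathcal S'$ satisfies $\lim a_i\in O_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $X$ be the set of all pairs
$s=((a^s_i)_{i\in\omega},(c^s_{i,j})_{i,j\in\omega})$ such that
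$(a^s_i)_i\in\mathcal S$, the sets $c^s_{i,j}$ are convergent, and
\begin{equation}\label{eq:accumulate}
 \pi(z_i)\in\overline{\{\lim c^s_{i,j}:j\in\omega\}}
 \qquad(i\in\omega).
\end{equation}
Using characteristic functions and a fixed enumeration of the coordinates,
view $X$ as a subspace of $2^\omega$. Let $\Delta(s,t)$ be the first
coordinate at which $s$ and $t$ differ.

Call $T\subseteq X$ \emph{large} if for every countable $\E$ there is
$s\in T$ such that $a^s_i$ and $c^s_{i,j}$ follow $z_i$ on $\E$ for all $i$
and $j$. The sets which are not large are closed under countable unions.
They include the singletons, since every infinite set has an infinite
subset whose complement is in $z_0$.

The set $X$ is large. Indeed, fix a countable $\E$ and $i\in\omega$. For
each open $O\ni\pi(z_i)$, a convergent set following $z_i$ on
$\E\cup\{O^\flat\}$ has its limit in $\overline O$. By regularity and
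countable tightness, there are convergent sets $c_{i,j}$ which follow $z_i$
on $\E$ and satisfy \eqref{eq:accumulate}. The sets $a_i$ are supplied by
the hypothesis.

Let $H$ consist of the pairs in $[X]^2$ which can be written as $\{s,t\}$
in such a way that, for $d=\Delta(s,t)$,
\begin{equation}\label{eq:color}
 (a^s_i\cap c^t_{i,j})\setminus d\neq\varnothing
 \quad\text{for all }i,j\leq d.
\end{equation}
The set $H$ is open. We claim that $[T]^2$ meets $H$ for every large $T$.

There are incompatible $u,v\in2^{<\omega}$ for which $T\cap[u]$ and
$T\cap[v]$ are both large. Otherwise, removing from $T$ all the sets
$T\cap[u]$ which are not large would leave at most one point, and $T$ would
not be large. Let $d$ be the first coordinate at which $u$ and $v$ differ.
List the pairs $(i,j)$ with $i,j\leq d$ as $((i_l,j_l))_{l<r}$, and consider
the ultrafilter
\[
 \mathcal W=z_{i_0}\otimes\dots\otimes z_{i_{r-1}}
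\]
on $\omega^r$. Every $W\in\mathcal W$ includes the top level of a nonempty
subtree of $\omega^{\leq r}$ in which the immediate successors of each node
of length $l<r$ are indexed by a member of $z_{i_l}$. Let $\E$ be the
countable family of these index sets. If $y_l$ follows $z_{i_l}$ on $\E$ for
each $l<r$, then choosing coordinates one at a time gives a point of
$W\cap\prod_{l<r}y_l$. By largeness, it follows that each of the sets
\[
 W_0=\bigcup_{s\in T\cap[u]}\ \prod_{l<r}a^s_{i_l},\qquad
 W_1=\bigcup_{t\in T\cap[v]}\ \prod_{l<r}c^t_{i_l,j_l}
\]
meets every member of $\mathcal W$, and so belongs to $\mathcal W$. A point
of $W_0\cap W_1\cap(\omega\setminus d)^r$ yields $s\in T\cap[u]$ and
$t\in T\cap[v]$ satisfying \eqref{eq:color}. This proves the claim.

The claim excludes the second alternative of OCA. So there is
$Y\subseteq X$ of size $\aleph_1$ with $[Y]^2\subseteq H$. Put
$\mathcal S'=\{(a^s_i)_i:s\in Y\}$, and suppose that the conclusion fails
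for the open sets $O_i$. Then for some $i$ there are uncountably many
$s\in Y$ with $\lim a^s_i\notin O_i$. Choose an open $V\ni\pi(z_i)$ with
$\overline V\subseteq O_i$. By \eqref{eq:accumulate}, for each such $s$
there are $j$ and $n$ with
\[
 c^s_{i,j}\setminus n\subseteq V^\flat,\qquad
 (a^s_i\setminus n)\cap V^\flat=\varnothing.
\]
Uncountably many $s$ share the same $j$ and $n$. Among them are distinct
$s$ and $t$ with $\Delta(s,t)\geq\max\{i,j,n\}$. Both $a^s_i\cap c^t_{i,j}$
and $a^t_i\cap c^s_{i,j}$ are subsets of $n$, which contradicts
$\{s,t\}\in H$.
\end{proof}

Together with Lemma~\ref{lem:run}, this lets us fix a countable family $\E$
before the open set in Lemma~\ref{lem:extension} is known.

\begin{lemma}\label{lem:uniform}
Let $Z\subseteq\omega^*$ be countable and nonempty, and let
$U_h\subseteq K$ be open for each $h\in\omega^\omega$. There is a countable
$\E\subseteq\mathcal P(\omega)$ with the following property. Let
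$\mathcal D$ be a countable set of pairs $(a,z)$ such that $z\in Z$ and $a$
follows $z$ on $\E$, and let $\mathcal R\subseteq\U\otimes\U$ have size at
most $\aleph_1$. Then some $h$ runs through $\mathcal R$ and satisfies
\[
 |a\cap U_h^\flat|=\omega\quad
 \text{whenever }(a,z)\in\mathcal D\text{ and }\pi(z)\in U_h.
\]
\end{lemma}

\begin{proof}
List $Z$ as $(z_i)_{i\in\omega}$, repeating each member infinitely often.
Let $\mathcal S$ consist of the sequences $\bar a=(a_i)_i$ of convergent
sets for which there is $\mathcal R(\bar a)\subseteq\U\otimes\U$, of size at
most $\aleph_1$, such that every $h$ running through $\mathcal R(\bar a)$
satisfies
\begin{equation}\label{eq:bad}
 \pi(z_i)\in U_h\ \text{ and }\ \lim a_i\notin U_h\quad\text{for some }i.
\end{equation}

Suppose that no countable family has the stated property. Given a countable
$\E$, let $\mathcal D$ and $\mathcal R$ witness its failure. Assign to the
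pairs $(a,z)\in\mathcal D$ distinct indices $i$ with $z_i=z$, and let $a_i$
be a convergent subset of the corresponding $a$. For the remaining indices,
let $a_i$ be any convergent set following $z_i$ on $\E$. If
$a_i\cap U_h^\flat$ is finite, then $\lim a_i\notin U_h$. Hence
$\mathcal R$ witnesses that $(a_i)_i\in\mathcal S$.

Thus Lemma~\ref{lem:luzin} applies and gives a family $\mathcal S'$. By
Lemma~\ref{lem:run}, some $h$ runs through
$\bigcup_{\bar a\in\mathcal S'}\mathcal R(\bar a)$. Put $O_i=U_h$ if
$\pi(z_i)\in U_h$, and $O_i=K$ otherwise. Some $\bar a\in\mathcal S'$ has
$\lim a_i\in O_i$ for all $i$, and this contradicts \eqref{eq:bad}.
\end{proof}

The assumption on the order of $w$ enters only through the next lemma.

\begin{lemma}\label{lem:matrix}
For every chain $(B_n)_{n\in\omega}$ there are points
$p(n,m)\in\widehat B_n$, for $n,m\in\omega$, such that
\[
 L_nL_m\,p(n,m)=w,\qquad
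 L_n\,p(n,h(n))\neq w\quad\text{for all }h\in\omega^\omega.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hypothesis}, for each $n$ there is a sequence $(v(n,m))_m$ in
$\pi[B_n]^{(\alpha+1)}$ which converges to $w$. If $L_n\,v(n,g(n))\neq w$ for
all $g\in\omega^\omega$, take $p=v$.

Otherwise, fix $g$ with $L_n\,v(n,g(n))=w$. For each $n$, let $(p(n,m))_m$
be a sequence in $\pi[B_n]^{(\alpha)}$ which converges to $v(n,g(n))$. Then
$L_nL_m\,p(n,m)=w$. Since $\alpha$ is infinite, $r+\alpha=\alpha$ for every
finite $r$. So \eqref{eq:sum} shows that all the points $p(n,m)$ lie in
$A^{(\alpha)}$. By \eqref{eq:limit}, each point $L_n\,p(n,h(n))$ lies in
$A^{(\alpha+1)}$, while $w$ does not.
\end{proof}

We can now prove Lemma~\ref{lem:extension}, whose statement we repeat.

\begin{unnumberedlemma}
For every chain $(B_k)_{k\in\omega}$ there are a chain
$(B'_k)_{k\in\omega}$, with $\widehat{B'_k}\subseteq\widehat B_k$ for all
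$k$, and a countable $\E\subseteq\mathcal P(\omega)$ with the following
property. Let $\mathcal T$ be a countable set of triples $(P,\N,k)$, in each
of which $\N\supseteq\E$ is a subalgebra of $\mathcal P(\omega)$ of size at
most $\aleph_1$ and $P$ is $\N$-dense over $B_k$. Then there is an open
$U\subseteq K$ such that $w\notin\overline U$ and $P\cap U^\flat$ is
$\N$-dense over $B'_k$ for all $(P,\N,k)\in\mathcal T$.
\end{unnumberedlemma}

\begin{proof}
Take $p$ from Lemma~\ref{lem:matrix}. For each $h\in\omega^\omega$, choose an
open neighborhood $U_h$ of $L_n\,p(n,h(n))$ with $w\notin\overline{U_h}$.
The set $U$ will be one of these.

\smallskip
\emph{The family $\E$.}
Let $\beta B_k$ be the \v Cech--Stone compactification of the set $B_k$ with
the discrete topology. Let $\iota_k\colon\beta B_k\to\omega^*$ be the
continuous extension of the inclusion, and put $f_k=\pi\circ\iota_k$. The
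range of $f_k$ is $\widehat B_k$, which includes $\pi[B_{k+1}]$. For each
$b\in B_{k+1}$, choose $\varphi_k(b)\in f_k^{-1}(\pi(b))$. By continuous
extension we obtain a map
\[
 \varphi_k\colon\beta B_{k+1}\to\beta B_k\quad\text{with}\quad
 f_k\circ\varphi_k=f_{k+1}.
\]
For $n,m\in\omega$, pick $u_n(n,m)\in f_n^{-1}(p(n,m))$, and define
$u_k(n,m)=\varphi_k(u_{k+1}(n,m))$ for $k<n$. Put
$z_k(n,m)=\iota_k(u_k(n,m))$. Then
\[
 \pi(z_k(n,m))=p(n,m)\qquad(k\leq n).
\]
Let $\E$ be given by Lemma~\ref{lem:uniform} for the sets $U_h$ and
$Z=\{z_k(n,m):k\leq n<\omega,\ m<\omega\}$.

\smallskip
\emph{The new chain.}
For $k\leq n$, define $\Gamma_k(n,m)$ by recursion on $k$ as the set of all
$u\in\beta B_k$ such that
\begin{equation}\label{eq:box}
 \E\cap z_k(n,m)\subseteq\iota_k(u)
\end{equation}
and, if $k>0$, also $\varphi_{k-1}(u)\in\Gamma_{k-1}(n,m)$. This is a
$G_\delta$-set which contains $u_k(n,m)$.

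Call a point of $\beta B_k$ \emph{simple} if it equals $L_jb_j$ for a
sequence $(b_j)$ in $B_k$. Every nonempty $G_\delta$-subset of $\beta B_k$
contains a simple point. Indeed, such a set includes the intersection of a
decreasing sequence of nonempty clopen sets $C_j$, and we may take
$b_j\in C_j\cap B_k$.

Let $\mathcal Q_k$ be the set of all matrices
$q=(q(n,m))_{n\geq k,\,m\in\omega}$ in which $q(n,m)$ is a simple point of
$\Gamma_k(n,m)$. For $q\in\mathcal Q_k$, put
\[
 \sigma(q)=L_nL_m\,\iota_k(q(n,m))\in\omega^*.
\]
If $\pi[B_k]\subseteq A^{(r)}$, then three applications of \eqref{eq:limit}
give
\begin{equation}\label{eq:low}
 \pi\sigma[\mathcal Q_k]\subseteq A^{(r+3)}\cap\widehat B_k.
\end{equation}

We claim that if $s(n,m)\in\Gamma_k(n,m)$ for all large $n$ and all $m$, then
\[
 L_nL_m\,f_k(s(n,m))\in\overline{\pi\sigma[\mathcal Q_k]}.
\]
Let $O$ be an open neighborhood of the point on the left. The set $R$ of
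pairs $(n,m)$ with $s(n,m)\in\Gamma_k(n,m)\cap f_k^{-1}[O]$ belongs to
$\U\otimes\U$. For $(n,m)\in R$, this intersection is a nonempty
$G_\delta$-set. So there is $q\in\mathcal Q_k$ with $f_k(q(n,m))\in O$ for
all $(n,m)\in R$, and then $\pi\sigma(q)\in\overline O$. The claim follows
by regularity.

Applying the claim to $s=u_k$, and to $s=\varphi_k\circ q$ for
$q\in\mathcal Q_{k+1}$, we obtain
\[
 \{w\}\cup\pi\sigma[\mathcal Q_{k+1}]\subseteq
 \overline{\pi\sigma[\mathcal Q_k]}.
\]
By countable tightness, we can choose countable sets
$Q_k^j\subseteq\mathcal Q_k$, by recursion on $j$ and simultaneously for all
$k$, such that
\[
 w\in\overline{\pi\sigma[Q^0_k]},\qquad
 \pi\sigma[Q^j_{k+1}]\subseteq\overline{\pi\sigma[Q^{j+1}_k]}.
\]
Put $Q_k=\bigcup_jQ^j_k$ and $B'_k=\sigma[Q_k]$. These relations and
\eqref{eq:low} show that $(B'_k)_{k\in\omega}$ is a chain and that
$\widehat{B'_k}\subseteq\widehat B_k$.

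\smallskip
\emph{The open set.}
Let $\mathcal T$ be as in the statement. Consider
$\tau=(P,\N,k)\in\mathcal T$, $q\in Q_k$, $n\geq k$ and $m\in\omega$. The
ultrafilter $\iota_k(q(n,m))$ lies in the closure of $B_k$ in $\omega^*$, so
each of its elements belongs to a member of $B_k$. Since $P$ is $\N$-dense
over $B_k$, the family
\[
 \{P\cap E:E\in\N\cap\iota_k(q(n,m))\}
\]
consists of infinite sets. It is closed under finite intersections and has
size less than $\mathfrak p$. Let $a(\tau,q,n,m)\subseteq P$ be a
pseudo-intersection of it. By \eqref{eq:box} and the inclusion
$\E\subseteq\N$, this set follows $z_k(n,m)$ on $\E$. Let $\mathcal D$ be the
countable set of all the pairs $(a(\tau,q,n,m),z_k(n,m))$.

For $(P,\N,k)\in\mathcal T$, $q\in Q_k$ and $E\in\N\cap\sigma(q)$, the set
\[
 R(q,E)=\{(n,m):n\geq k\text{ and }E\in\iota_k(q(n,m))\}
\]
belongs to $\U\otimes\U$. Let $\mathcal R$ be the family of these sets, which
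has size at most $\aleph_1$. Take $h$ as in Lemma~\ref{lem:uniform} for
$\mathcal D$ and $\mathcal R$, and put $U=U_h$.

To see that $U$ works, fix $\tau=(P,\N,k)\in\mathcal T$, $q\in Q_k$ and
$E\in\N\cap\sigma(q)$. Each of the conditions
\[
 (n,h(n))\in R(q,E),\qquad p(n,h(n))\in U
\]
holds on a set in $\U$, so some $n$ satisfies both. Let
$a=a(\tau,q,n,h(n))$. The first condition gives $a\subseteq^*P\cap E$. The
second says that $\pi(z_k(n,h(n)))\in U$, so $a\cap U^\flat$ is infinite by
the choice of $h$. Hence $P\cap U^\flat\cap E$ is infinite, and
$P\cap U^\flat$ is $\N$-dense over $B'_k$.
\end{proof}

\end{document}
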